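\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}
\def\H{{\bf H}}
\def\LL{{\cal L}}
\def\ii{{\bf i}}
\def\a{\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eproof{\hfill\rule{3mm}{3mm}\medskip}

\title{Orthospectra of Positive Representations and Dilogarithm Identities on Higher Teichm\"uller Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridgeman's identity expresses the area of a hyperbolic surface with geodesic boundary as a sum of Rogers dilogarithms over its orthospectrum. We extend the identity, and the measure from which it arises, to Hitchin representations into every split real simple Lie group, on every finite area surface with geodesic boundary. We also show that for the Lagrangian boundary maps of maximal representations no such identity exists, already for ideal polygons.
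\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented hyperbolic surface of finite area with non-empty geodesic boundary. It may have interior cusps. Its boundary geodesics may be closed or may run between ideal vertices, called {\em boundary cusps}. We let $N_S$ be the number of boundary cusps and put $|\chi(S)|={\rm Area}(S)/2\pi$. Bridgeman \cite{B} studied the distribution of the length of the maximal geodesic arc through a unit vector of $S$. He decomposed this measure over the orthogeodesics $\a$ of $S$, and by comparing masses obtained
\begin{equation}\label{bridgeman}
\sum_\a \LL\left(\frac{1}{\cosh^2(l_\a/2)}\right)=\frac{\pi^2}{12}\bigl(6|\chi(S)|-N_S\bigr).
\end{equation}

Write $S=\tilde S/\Gamma$ with $\tilde S\subset\H^2$, and let $\Lambda\subset\partial\H^2$ be the ideal boundary of $\tilde S$. Let $G$ be the group of real points of a split adjoint simple group, with flag manifold ${\cal F}$. A {\em positive boundary map} is a continuous map $\xi:\Lambda\to{\cal F}$ which is equivariant for a representation $\Gamma\to G$ and sends cyclically ordered tuples to positive tuples. For $G={\rm PGL}_2(\R)$ the inclusion is an example. In higher rank the limit maps of Hitchin representations, with or without cusps, are of this kind \cite{FG,LM,CZZ}. Peripheral holonomy that is neither loxodromic nor unipotent is not considered here.

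We extend (\ref{bridgeman}) to all positive boundary maps, for all $G$. For $G={\rm PGL}_n(\R)$ the identity reads
\begin{equation}\label{pgl}
\sum_\a\ \sum_{k_1+k_2+k_3+k_4=n-2}\LL\bigl(b_{k}(\a)\bigr)=\frac{n^3-n}{6}\cdot\frac{\pi^2}{12}\bigl(6|\chi(S)|-N_S\bigr).
\end{equation}
Here $F_1,\dots,F_4$ are the flags at the ends of the two boundary geodesics joined by a lift of $\a$, in cyclic order. The number $b_k(\a)\in(0,1)$ is the cross ratio of the images of the four subspaces $F_j^{k_j+1}$ in the plane $\R^n/(F_1^{k_1}+\dots+F_4^{k_4})$.

Identity (\ref{bridgeman}) has been reproved \cite{Cal}, extended to hyperbolic manifolds of any dimension \cite{BK,VY2}, and placed in a family of moment identities \cite{BT}. The identities of McShane and Basmajian have been carried over to Hitchin representations \cite{LM,HS,VY1}. To our knowledge, Bridgeman's had not. The inner sum in (\ref{pgl}) and its five-term relation go back to Goncharov \cite{Gon}, and a dilogarithm cocycle for general $G$ is constructed in \cite{GK}. Our finite identity for polygons (Proposition \ref{polygon}) is of the type known for periodic $Y$-systems, and we prove it by the constancy method of \cite{FS,Nak}. The main new point is the passage from polygons to surfaces, where the sum is infinite.

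\section{Dilogarithms and Positive Flags}

The Rogers dilogarithm $\LL(x)={\rm Li}_2(x)+\frac12\log x\log(1-x)$ increases from $0$ to $\pi^2/6$ on $[0,1]$, and $\LL(x)\sim\frac12x\log(1/x)$ at $0$. For functions $f,g$ we write $f\wedge g=f\,dg-g\,df$. Then
$$2\,d\LL(x)=\log x\wedge\log(1-x).$$
We use the cross ratio $\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}$. For cyclically ordered points it is $1/\cosh^2(l/2)$, where $l$ is the distance between the geodesics $z_1z_2$ and $z_3z_4$. The pairs of disjoint sides of an ideal quadrilateral have cross ratios $x$ and $1-x$. Those of an ideal pentagon have cross ratios
\begin{equation}\label{five}
u,\quad 1-v,\quad \frac{v-u}{v},\quad \frac{v-u}{1-u},\quad \frac{u(1-v)}{v(1-u)}\qquad(0<u<v<1).
\end{equation}
By the relations of Euler and Abel, the corresponding sums of $\LL$ are $\pi^2/6$ and $\pi^2/3$. Conversely, {\em Rogers' theorem} says that a smooth function on $(0,1)$ for which both sums are constant is of the form $a\LL+a'$ (see \cite{Kir}).

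\medskip
{\bf Notation.} Let $B,B^-$ be opposite Borel subgroups of $G$, with unipotent radicals $U^\pm$ and common torus $H$, so that ${\cal F}=G/B$. Let $\a_i$, $\omega_i$, $w_i$ be the simple roots, fundamental weights and simple reflections. Let $w_0$ be the longest element and $R$ its length, and define $i^*$ by $w_0\a_i=-\a_{i^*}$. A {\em word} is a reduced word $\ii$ for $w_0$. Starring its letters gives another word $\ii^*$.

Normalize the invariant form so that short coroots have square length $2$. Put $\nu_i=\frac12(\a_i^\vee,\a_i^\vee)$ and $C_{ji}=\a_i(\a_j^\vee)$, so that $\nu_iC_{ji}=(\a_i^\vee,\a_j^\vee)$. Write the sum of the positive coroots as $\sum r_i\a_i^\vee$, and set
$$c_G=\sum_i\nu_ir_i,\qquad n_G=\sum_{i\ {\rm a\ letter\ of}\ \ii}\nu_i ,$$
where letters are counted with repetition. The integer $c_G$ is the Dynkin index of the principal ${\rm SL}_2$. It is $(n^3-n)/6$ for ${\rm PGL}_n$, and $28,156,156,399,1240$ for $G_2,F_4,E_6,E_7,E_8$. The integer $n_G$ is half the sum of the square lengths of the positive coroots, so it does not depend on $\ii$.

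\medskip
{\bf Positivity.} We recall some facts from \cite{Lus,FG}. Let $y_i(a)=\exp(aY_i)\in U^-$ be the simple root subgroups. The set $U_{>0}$ of products $y_{i_1}(a_1)\cdots y_{i_R}(a_R)$ with all $a_p>0$ is independent of the word. It is an open cell in $U^-$ and is contained in $Bw_0B$. Its closure $U_{\ge0}$ consists of the products with all $a_p\ge0$ and is a semigroup, and $U_{\ge0}U_{>0}U_{\ge0}=U_{>0}$. The sum of the parameters $a_p$ is additive and proper on $U_{\ge0}$. So for each $u$ the set $\{y\in U_{\ge0}: y^{-1}u\in U_{\ge0}\}$ is compact.

A tuple of flags is {\em positive} if it is $G$-equivalent to
$$(B^-,\ B,\ u_1B,\ u_1u_2B,\ \dots),\qquad u_j\in U_{>0}.$$
The first three flags determine this normal form up to the identity component $H_{>0}$ of $H$. Positivity is an open condition, preserved by cyclic permutation and by passing to subtuples. In particular a new flag can be inserted between any two consecutive ones. We regard a positive tuple as a {\em positive polygon}.

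\medskip
{\bf Steps.} A {\em step of type $i$} is a pair of flags $s=(s^-,s^+)$ in relative position $w_i$. We put $\nu(s)=\nu_i$. Two opposite flags are joined by a unique sequence of steps whose types spell a given word, and we call it their {\em gallery}. The gallery from $B$ to $y_{i_1}(a_1)\cdots y_{i_R}(a_R)B$ is given by the partial products.

Let $V_j$ be the fundamental representations of the simply connected group, with highest weight vectors $v_j$. Take invariant pairings of $V_j$ with $V_{j^*}$ such that $|\langle v_j,\bar w_0v_{j^*}\rangle|=1$, where a bar denotes the standard lift. Fix norms on the $V_j$, let $v_j(F)$ be a unit vector on the line fixed by the flag $F$, and put $\langle F,F'\rangle_j=\langle v_j(F),v_{j^*}(F')\rangle$. Two flags are opposite exactly when all these numbers are non-zero. A step of type $i$ moves only the $i$-th line.

Steps $s,t$ of types $i,i^*$ are called {\em matched}, and for them we define $b(s,t)=b(t,s)$ by
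$$1-b(s,t)=\frac{\langle s^+,t^-\rangle_i\,\langle s^-,t^+\rangle_i}{\langle s^-,t^-\rangle_i\,\langle s^+,t^+\rangle_i}.$$
This is the cross ratio of four points on a projective line: the points $v_i(s^\pm)$, and the points where the line through them meets the hyperplanes annihilated by $v_{i^*}(t^\pm)$. If $0<b(s,t)<1$, then $s$ and $t$ give two disjoint geodesics in the hyperbolic plane bounded by this projective line. We call their distance $l(s,t)$.

\section{Statement of Results}

Fix $\xi$ and a word $\ii$. By an {\em arc} we mean a closed arc $K\subset\partial\H^2$ running from $K^-\in\Lambda$ to $K^+\in\Lambda$. We identify it with the pair of flags $(\xi(K^-),\xi(K^+))$. A {\em gap} is an arc cut off by a boundary geodesic of $\tilde S$. Orthogeodesics correspond to $\Gamma$-orbits of unordered pairs of disjoint gaps. Boundary cusps correspond to orbits of adjacent gaps, and so give positive triples.

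The {\em orthospectrum} ${\cal O}_\xi$ is the following list of matched pairs $(s,t)$, with one step from each of two galleries.
\begin{itemize}
\item For each orthogeodesic, give both gaps the word $\ii$, and then both the word $\ii^*$. Take all matched pairs.
\item For each boundary cusp, give the two gaps the words $(\ii,\ii^*)$, and then $(\ii^*,\ii)$. Take the matched pairs in which $s$ is the $p$-th step of the first gap, $t$ is the $q$-th step of the second, and $q>p$.
\end{itemize}
Each of these pairs spans an ideal quadrilateral (Lemma \ref{cross}). The pairs with $q=p$ at a cusp are also matched. They have $b=1$ and span ideal triangles. In each quadrilateral or triangle, take the unit vectors whose geodesics join the sides $s$ and $t$, and push their volume forward by the length between these sides. Let $M_\xi$ be the sum of these measures, with weights $\nu(s)/2$.

For $G={\rm PGL}_2(\R)$ we have $c_G=n_G=1$, and $M_\xi$ is Bridgeman's measure. Let $\rho(l,x)\,dx$ be the measure he attaches to an orthogeodesic of length $l$.

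\medskip
{\bf Main Theorem}
{\em For every $G$, $S$, $\xi$ and $\ii$, the measure
$$dM_\xi=\Bigl(\frac{4n_GN_S\,x^2}{\sinh^2x}+\sum_{(s,t)\in{\cal O}_\xi}\frac{\nu(s)}{2}\,\rho(l(s,t),x)\Bigr)dx$$
has total mass $4\pi^2c_G|\chi(S)|$. Equivalently,
\begin{equation}\label{main}
\sum_{(s,t)\in{\cal O}_\xi}\frac{\nu(s)}{2}\,\LL\left(\frac1{\cosh^2(l(s,t)/2)}\right)=\frac{\pi^2}{12}\bigl(6c_G|\chi(S)|-n_GN_S\bigr).
\end{equation}}

By \cite{B}, a triangle contributes the measure $4x^2\,dx/\sinh^2x$, of mass $2\pi^2/3$, and $\rho(l,x)\,dx$ has mass $8\LL(1/\cosh^2(l/2))$. This gives the formula for the density and the equivalence. What must be proved is the value of the total mass. In rank one it is evident, because the pieces tile the unit tangent bundle of $S$. In higher rank they lie in different hyperbolic planes, and a different argument is needed.

\section{Length Spectrum Identity}

For disjoint sides $K,K'$ of a positive polygon, put
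$$\LL_G(K,K')=\sum\nu(s)\,\LL(b(s,t)),$$
summed over the matched steps of their galleries of type $\ii$. This defines $\LL_G(\a)$ for each orthogeodesic $\a$. We will deduce the Main Theorem from the following statement about a single word.

\medskip
{\bf Length Spectrum Identity Theorem}
{\em There is a bounded smooth $G$-invariant function $\tau$ of positive triples, given by (\ref{tau}) below, such that for all $S$ and $\xi$
$$\sum_\a\LL_G(\a)+\sum_{{\rm boundary\ cusps}\ c}\tau(c)=\frac{\pi^2}{2}\,c_G\,|\chi(S)|.$$
For $G={\rm PGL}_n(\R)$ and a suitable word, this is identity (\ref{pgl}).}

\subsection{Some Cases}

{\bf No boundary cusps:} The sum $\sum_\a\LL_G(\a)$ has the same value $\frac{\pi^2}2c_G|\chi(S)|$ for every Hitchin representation and every word.

{\bf Convex projective surfaces:} For $n=3$ each orthogeodesic gives four points on the boundary of a convex domain. At each of them, take the cross ratio of the tangent line and the three chords to the others. If $S$ is compact, the dilogarithms of all these numbers add up to $2\pi^2|\chi(S)|$.

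{\bf Laminations:} Let $\lambda$ be a non-empty geodesic lamination on a complete finite area surface which carries a positive boundary map. The complementary regions are finite in number and have full area. Adding their identities gives the Main Theorem for $\lambda$, with $N_S$ replaced by the number of ideal vertices of the regions. This is the setting of \cite{B}.

{\bf Maximal representations:} One might hope to go beyond full flags, to the other higher Teichm\"uller spaces. Proposition \ref{nogo} shows that this fails for maximal configurations of Lagrangian planes in $\R^4$.

\section{Variation of the Dilogarithm Sum}

Put $\phi_j(F,F')=\log|\langle F,F'\rangle_j|=\phi_{j^*}(F',F)$. We compute in the simply connected group, and ignore elements of order two in the torus, which affect only signs. Write each flag as $g_FB$ with $g_Fv_j=\pm v_j(F)$ for all $j$. For a step $s$ of type $i$ there is a unique real number $a_s$, depending smoothly on $s$, with
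\begin{equation}\label{step}
g_{s^-}^{-1}g_{s^+}\in U^+\,\bar w_i\,\a_i^\vee(e^{a_s})\,U^+ .
\end{equation}
Put $\sigma(s,F)=-\sum_{j\ne i}C_{ji}\,\phi_j(s^\pm,F)$. For matched steps, the four numbers $\sigma(s,t^\pm)$ and $\sigma(t,s^\pm)$ have a common value $\sigma$.

We call two steps {\em separated} if, up to order and the action of $G$, they are
$$s=(y_i(-a)B,\,B),\qquad t=(zB,\,z\,y_j(a')B),\qquad a,a'>0,\quad z\in U_{>0}.$$
Suppose that $s,t$ lie on the galleries of a positive polygon, and that some path from one to the other along the polygon misses a side and spells a word somewhere between $s$ and $t$. Then they are separated: insert a flag in the missed side and normalize it to be $B^-$. This applies to all pairs in ${\cal O}_\xi$.

\begin{lemma}\label{cross}
For matched steps,
$$\bigl|\langle s^-,t^-\rangle_i\langle s^+,t^+\rangle_i-\langle s^+,t^-\rangle_i\langle s^-,t^+\rangle_i\bigr|=e^{a_s+a_t+\sigma}.$$
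If two steps are separated, each of $s^\pm$ is opposite to each of $t^\pm$. If they are also matched, then $0<b(s,t)<1$.
\end{lemma}

{\bf Proof:} The formula is the minor identity of Fomin and Zelevinsky \cite{FZ}. By (\ref{step}), for suitable $g=g_{s^-}^{-1}g_{t^-}$ the left side is
$$e^{a_s+a_t}\,\bigl|\langle v_i\wedge\bar w_iv_i,\ g(v_{i^*}\wedge\bar w_{i^*}v_{i^*})\rangle\bigr|,$$
with the pairing taken on exterior squares. The vector $v_i\wedge\bar w_iv_i$ is fixed by $U^+$ and has weight $-\sum_{j\ne i}C_{ji}\omega_j$. So the last factor and $e^\sigma$ transform in the same way under $B\times B$. Both equal $1$ at $g=\bar w_0$, so they agree on a dense set, and hence everywhere.

For separated steps, the elements $z$, $y_i(a)z$, $zy_j(a')$ and $y_i(a)zy_j(a')$ lie in $U_{>0}$, so the flags are opposite. Let $j=i^*$. The function $\langle v_i,\cdot\,v_{i^*}\rangle$ has constant sign on $U_{>0}$, so $b<1$. The formula gives $b\ne0$. Let $z$ tend to a product with positive parameters along a reduced word for $w_iw_0=w_0w_{i^*}$. The other three elements stay in $U_{>0}$, while $\langle v_i,zv_{i^*}\rangle\to0$, so $b\to1$. Since the parameter space is connected, $b>0$.
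\eproof

For a step $s$ of type $i$ and a flag $F$ opposite to $s^\pm$, define a $1$-form
$$\theta(s,F)=\nu_i\Bigl[\bigl(a_s+\tfrac12\sigma(s,F)\bigr)\wedge\bigl(\phi_i(s^+,F)-\phi_i(s^-,F)\bigr)-\phi_i(s^-,F)\wedge\phi_i(s^+,F)\Bigr].$$

\begin{lemma}\label{variation}
For separated steps, the form
$$\theta(s,t^-)-\theta(s,t^+)+\theta(t,s^-)-\theta(t,s^+)$$
equals $2\nu(s)\,d\LL(b(s,t))$ if they are matched, and is zero otherwise.
\end{lemma}

{\bf Proof:} In the matched case put
\begin{equation}\label{letters}
\begin{array}{lll}
u=\phi_i(s^-,t^-),&z=\phi_i(s^-,t^+),&A=a_s+\sigma/2,\\
u'=\phi_i(s^+,t^+),&z'=\phi_i(s^+,t^-),&A'=a_t+\sigma/2.
\end{array}
\end{equation}
The form is $\nu_i$ times
$$(A+A')\wedge(z+z'-u-u')-(u+u')\wedge(z+z')=(A+A'-u-u')\wedge(z+z'-u-u').$$
By Lemma \ref{cross} this is $\log b\wedge\log(1-b)$.

Now let the types be $i$ and $j^*$ with $j\ne i$. Let $\delta_s$ be the change in $\phi_i$ across $s$, and $\delta_t$ the change in $\phi_j$ across $t$. Neither depends on which end of the other step is used. The first two terms give $\frac12\nu_iC_{ji}\,\delta_t\wedge\delta_s$, and the last two give $\frac12\nu_jC_{ij}\,\delta_s\wedge\delta_t$. These cancel.
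\eproof

For disjoint sides $K,K'$ we will use the logarithmic cross ratios (compare \cite{LM})
$$\ell_i(K,K')=\phi_i(K^-,K'^-)+\phi_i(K^+,K'^+)-\phi_i(K^+,K'^-)-\phi_i(K^-,K'^+).$$
They are $G$-invariant and additive in each argument. By telescoping, $\ell_i(K,K')$ is the sum of $-\log(1-b(s,t))$ over the steps of types $i,i^*$ in any galleries of $K,K'$. In particular it is positive.

Let $\eta(x)=x\log(1+1/x)$. This function is increasing and concave, hence subadditive, and it satisfies $\eta(xy)\le x\eta(y)+y\eta(x)$. Since $\LL(1-e^{-x})\asymp\eta(x)$ on $(0,\infty)$, we have
\begin{equation}\label{size}
\LL_G(K,K')\asymp\sum_i\eta(\ell_i(K,K')),
\end{equation}
with constants depending only on $G$.

A {\em chain} over $K$ is obtained by subdividing $K$ and choosing a gallery, of any type, for each part. We define $\LL_G$ on pairs of chains by the same sum over matched steps.

\begin{lemma}\label{chains}
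Let ${\cal C}_1,{\cal C}_2$ be chains over $K$ and ${\cal C}_1',{\cal C}_2'$ chains over $K'$, with all the subdivision points forming a positive tuple. Then
$$\LL_G({\cal C}_1,{\cal C}_1')-\LL_G({\cal C}_2,{\cal C}_1')=\LL_G({\cal C}_1,{\cal C}_2')-\LL_G({\cal C}_2,{\cal C}_2').$$
\end{lemma}

{\bf Proof:} Summing Lemma \ref{variation} gives
$$2\,d\LL_G({\cal C},{\cal C}')=\sum_{s\in{\cal C}}[\theta(s,K'^-)-\theta(s,K'^+)]+\sum_{t\in{\cal C}'}[\theta(t,K^-)-\theta(t,K^+)].$$
Each sum involves only one of the chains. So the difference of the two sides of the lemma is constant on the connected space of positive tuples in normal form. Let the elements $u_j$ joining the points of $K$ tend to $1$. All the $\ell_i$ tend to $0$, so the constant is $0$ by (\ref{size}).
\eproof

Thus the effect of changing the chain over $K$ is an additive function of $K'$. Write $K^*$ for $K$ with the word $\ii^*$.

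\begin{lemma}\label{beta}
There is a bounded smooth $G$-invariant function $\beta$ of positive triples with
$$\LL_G(K^*,K')-\LL_G(K,K')=\beta(K^-,K^+,K'^+)-\beta(K^-,K^+,K'^-).$$
\end{lemma}

{\bf Proof:} Normalize $K=(B^-,B)$ and $K'=(uB,u'B)$, with $u$ and $u^{-1}u'$ in $U_{>0}$. Call the left side $\beta(u,u')$. It is bounded and $H_{>0}$-invariant, and it is additive by Lemma \ref{chains}.

Given finitely many $u_j\in U_{>0}$, every $u_0\in U_{>0}$ near $1$ has $u_0^{-1}u_j\in U_{>0}$. So the formula $\beta(u_1,u_2)=\beta(u_0,u_2)-\beta(u_0,u_1)$ extends $\beta$ to a bounded smooth invariant cocycle on all pairs. For $h\in H_{>0}$, the number $\beta(u,huh^{-1})$ is then independent of $u$. It is a bounded homomorphism in $h$, so it is zero. Hence, for fixed $u_1$, the function $\beta(u_1,\cdot)$ descends to $U_{>0}/H_{>0}$, which is the space of positive triples modulo $G$.
\eproof

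\section{Ideal Polygons}

For a positive triple $T=(F_1,F_2,F_3)$, let $\tau_1(T)$ and $\tau_2(T)$ be the sums of $\nu(s)\LL(b(s,t))$ over the matched pairs with $q>p$, for the words $(\ii,\ii^*)$ and $(\ii^*,\ii)$ respectively. Define
\begin{equation}\label{tau}
\tau(T)=\frac{\pi^2}{12}\,n_G+\frac{\tau_1(T)+\tau_2(T)}2+\frac{\beta(F_2,F_3,F_1)-\beta(F_1,F_2,F_3)}2 .
\end{equation}
For a positive polygon, let $\Phi$ be the sum of $\LL_G$ over unordered pairs of disjoint sides, plus the sum of $\tau$ over triples of consecutive vertices. Put $\kappa=c_G\pi^2/6$.

\begin{proposition}\label{polygon}
Every positive $m$-gon has $\Phi=\frac32\kappa(m-2)$.
\end{proposition}

{\bf Proof:} {\em Step 1: $\Phi$ is constant for even $m$.} Give the sides the words $\ii$ and $\ii^*$ alternately. This produces a cycle of steps $s_p=(F_p,F_{p+1})$, $p\in{\bf Z}/mR$, whose types satisfy $i_{p+R}=i_p^*$. Any $R$ consecutive types spell a word. So $s_p$ and $s_q$ are separated when $R<q-p<(m-1)R$, since the shorter path between them misses a side.

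Let $\Psi$ be the sum of $\nu(s)\LL(b(s,t))$ over the unordered matched pairs in this range. It consists of the terms from disjoint sides, together with $\tau_1$ or $\tau_2$ at each vertex. Telescoping Lemma \ref{variation} and shifting an index gives
$$2\,d\Psi=\sum_p\bigl[\theta(s_p,F_{p+R+1})-\theta(s_{p+R},F_p)\bigr].$$
Fix $p$, and use the notation (\ref{letters}) for $s=s_p$, $t=s_{p+R}$ and $i=i_p$. The numbers $u,u',z$ are finite. The flags $s^+,t^-$ are in relative position $w_iw_0$, so $\langle s^+,t^-\rangle_i=0$. Lemma \ref{cross} therefore gives $u+u'=A+A'$. The $p$-th bracket is $\nu_i$ times
$$A\wedge(u'-z)-z\wedge u'-A'\wedge(z-u)+u\wedge z=A\wedge u'+A'\wedge u=(A'-A)\wedge(u-A).$$
Write $a_p=a_{s_p}$, so that $A'-A=a_{p+R}-a_p$. Multiplying the relations (\ref{step}) along the gallery from $F_p$ to $F_{p+R}$, and moving the torus factors to the left, gives
$$\sum_j\phi_j(F_p,F_{p+R})\,\a_j^\vee=\sum_{k=0}^{R-1}a_{p+k}\,w_{i_p}\cdots w_{i_{p+k-1}}\a^\vee_{i_{p+k}}.$$
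Put $\gamma_p=w_{i_0}\cdots w_{i_{p-1}}\a_{i_p}^\vee$, so that $\gamma_{p+R}=-\gamma_p$. Pairing the last equation with $\a_i^\vee$ gives $\nu_i(2u-\sigma)=\sum_{k=0}^{R-1}(\gamma_p,\gamma_{p+k})a_{p+k}$. The term $k=0$ is $2\nu_ia_p$. Hence
$$4\,d\Psi=\sum_p\sum_{k=1}^{R-1}(\gamma_p,\gamma_{p+k})\,(a_{p+R}-a_p)\wedge a_{p+k}.$$
In the terms containing $a_{p+R}$, substitute $p'=p+k$ and $k'=R-k$. They become $(\gamma_{p'},\gamma_{p'+k'})\,a_{p'}\wedge a_{p'+k'}$, and cancel the other terms. So $\Psi$ is constant.

Now average $\Psi$ over the two alternating labellings. Each side is starred in exactly one of them. By Lemmas \ref{chains} and \ref{beta}, the terms from disjoint sides average to their value for the word $\ii$, plus the last term of (\ref{tau}) at each vertex. The average is therefore $\Phi-mn_G\pi^2/12$.

{\em Step 2: $\Phi$ is a constant $\Phi_m$, affine in $m$, for all $m\ge3$.} Let $F_1,\dots,F_4$ be consecutive vertices, and insert a flag $X$ between $F_2$ and $F_3$. By Lemma \ref{chains}, the sides running from $F_4$ round to $F_1$ contribute to the change in $\Phi$ what the single side $(F_4,F_1)$ would contribute. So the change is a function $\delta(F_1,F_2,X,F_3,F_4)$, the same for all $m$. By (\ref{size}) it extends continuously to $F_4=F_1$, which is the case $m=3$.

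For a pentagon, $\Phi=\Phi_6-\delta$ is locally independent of the fifth vertex. By cyclic symmetry it is locally independent of every vertex, so it is constant. Then $\delta=\Phi_5-\Phi_4$ is constant, which proves the claim.

{\em Step 3: the constants.} The curve $x\mapsto\exp(x\sum Y_i)B$, $x\in\R{\bf P}^1$, is positive and equivariant for a principal ${\rm PGL}_2(\R)$. All its triples are equivalent to a single triple $T_0$. On this curve $\LL_G$ is a smooth function $f(x)$ of the cross ratio $x$. By Step 2 and Rogers' theorem, $f=a\LL+a'$.

By weights, $\langle v_i,\exp(y\sum Y_j)v_{i^*}\rangle$ is a multiple of $y^{r_i}$, so $\ell_i=-r_i\log(1-x)$. As $x\to0$, the finitely many numbers $b(s,t)$ with $s$ of type $i$ therefore have sum asymptotic to $r_ix$. This gives $f(x)\sim\frac12c_G\,x\log(1/x)$, and so $f=c_G\LL$.

To find $\tau(T_0)$, consider $\LL_G(K,K'^*)$ on this curve. By Lemma \ref{beta} it equals $c_G\LL(x)$, which tends to $\kappa$ as $x\to1$. Let $s$ be the $p$-th step of $K$ and $t$ the $q$-th step of $K'$. Each $b(s,t)$ depends only on $x$, so we may let $x\to1$ in either of two ways. Letting $K'^-\to K^+$ shows that the terms with $q>p$ tend to $\tau_1(T_0)$, and that those with $q=p$ tend to $n_G\pi^2/6$. Letting $K'^+\to K^-$ shows that the terms with $q<p$ tend to $\tau_2(T_0)$. Hence $\tau(T_0)=\kappa/2$. The relations of Euler and Abel now give $\Phi_4=3\kappa$ and $\Phi_5=\frac92\kappa$.
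\eproof

Next let $P$ be an infinite polygon with vertices $z_k\in\Lambda$, $k\in{\bf Z}$, where $gz_k=z_{k+m}$ for a parabolic element $g\in\Gamma$. We define $\Phi(P)$ and ${\rm Area}(P)=m\pi$ modulo $g$.

\begin{lemma}\label{area}
For finite polygons with vertices in $\Lambda$, and for these parabolic polygons, $\Phi(P)=\frac{3\kappa}{2\pi}{\rm Area}(P)$.
\end{lemma}

{\bf Proof:} The finite case is Proposition \ref{polygon}. In the parabolic case, apply that proposition to $z_0,\dots,z_n$ and divide by $n$. Since $\LL_G\ge0$ and $\tau$ is bounded, the terms which do not involve the closing side $[z_n,z_0]$ tend to $\Phi(P)/m$.

The remaining terms are bounded. Moreover $\LL_G([z_k,z_{k+1}],[z_n,z_0])\to0$ as $k$ and $n-k$ tend to infinity. Indeed, a power of $g$ moves the first side into a fixed period and the second close to the fixed point of $g$, and then (\ref{size}) and the continuity of $\xi$ apply. So these terms contribute nothing in the limit, and $\Phi(P)/m=\frac32\kappa$.
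\eproof

\section{Size of the Limit Set}

\begin{lemma}\label{product}
Let $K,K'$ be disjoint arcs. For all arcs $J\subseteq K$ and $J'\subseteq K'$,
$$\ell_i(J,J')\asymp\ell_i(J,K')\,\ell_i(K,J'),$$
with constants depending only on the $\Gamma$-orbit of $(K,K')$.
\end{lemma}

{\bf Proof:} Put $(K'^+,K^-,K^+)$ in normal form and fix $u\in U_{>0}$. The flag $u^{-1}B$ can be inserted between $K'^+$ and $K^-$ in every positive tuple drawn from $K\cup K'$. Renormalize so that this flag is $B^-$, and so that $K=(B,u_1B)$ and $K'=(u_1u_2B,u_1u_2u_3B)$.

The flags in the gallery of $J$ then have the form $yB$ with $y,\,y^{-1}u_1\in U_{\ge0}$. Those in the gallery of $J'$ have the form $u_1u_2y'B$ with $y',\,y'^{-1}u_3\in U_{\ge0}$. These are two compact sets, and each flag of the first is opposite to each flag of the second. So the $\phi_j$ are bounded, and Lemma \ref{cross} gives $-\log(1-b(s,t))\asymp e^{a_s}e^{a_t}$. Summing over steps, $\ell_i(J,J')$ is comparable to a function of $J$ times a function of $J'$, and the lemma follows.
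\eproof

Choose finitely many disjoint simple orthogeodesics which cut $S$ into discs and once-punctured discs. A maximal disjoint family will do. We call their lifts {\em cuts}. They divide $\tilde S$ into convex {\em pieces}, which are the vertices of a tree.

A cut $e$ joins two disjoint gaps, which are opposite sides of an ideal quadrilateral $Q_e$. Here we identify a side with the arc it cuts off. We orient cuts transversely, write $\bar e$ for the reverse of $e$, and let $I_e$ be the side of $Q_e$ towards which $e$ points.

For a piece $P$, let $\hat P$ be the ideal polygon whose sides are the gaps whose geodesics meet $P$, and the arcs $I_e$ for the cuts pointing out of $P$. It is a finite or a parabolic polygon. If $I_e$ is a side of $\hat P$, then the sides disjoint from it tile $I_{\bar e}$, apart from the parabolic fixed point if there is one. We call them the {\em children} of $I_{\bar e}$.

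Two children of the form $I_{e'}$ are never adjacent, and distinct cuts do not join the same pair of gaps. So every $I_e$ has a gap among its children. Every gap in $I_e$ is a descendant of $I_e$.

\begin{lemma}\label{null}
Fix a cut $e_0$, and put $|J|=\sum_i\ell_i(J,I_{\bar e_0})$ for arcs $J\subseteq I_{e_0}$. Then, summing over the gaps in $I_{e_0}$,
$$\sum_J|J|=|I_{e_0}|\qquad\mbox{and}\qquad\sum_J\eta(|J|)<\infty .$$
\end{lemma}

{\bf Proof:} It is enough to treat each $\mu=\ell_i(\cdot,I_{\bar e_0})$ separately. Let $I_e$ be $I_{e_0}$ or one of its descendants. The ratios $p_K=\mu(K)/\mu(I_e)$ of its children $K$ sum to $1$, by the continuity of $\xi$. Since $I_{\bar e_0}\subseteq I_{\bar e}$ and there are finitely many orbits of cuts, Lemma \ref{product} gives
$$p_K\asymp\ell_i(K,I_{\bar e})$$
uniformly in $e$. So a definite fraction of $\mu(I_e)$ lies in children that are gaps. The total mass of the arcs $I_e$ of generation $n$ therefore decays geometrically in $n$. This proves the first claim, and shows that $\sum_e\mu(I_e)<\infty$.

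By (\ref{size}), the entropy $h_e=\sum_Kp_K\log(1/p_K)$ is at most a constant times $\sum_K\LL_G(K,I_{\bar e})$. This sum is finite by Lemma \ref{area}, and it takes only finitely many values. Writing $\mu(I_{e_0})/\mu(J)$ as a product over the ancestors of $J$, we get
$$\sum_J\mu(J)\log\frac{\mu(I_{e_0})}{\mu(J)}=\sum_e\mu(I_e)\,h_e<\infty ,$$
which gives the second claim.
\eproof

For disjoint arcs $K,K'$ define, with $J$ and $J'$ running over gaps,
$$E(K,K')=\sum_{J\subseteq K,\,J'\subseteq K'}\LL_G(J,J'),\qquad D(K,K')=\sum_{J\subseteq K}\LL_G(J,K')-\LL_G(K,K').$$
If $K$ is a gap then $D(K,K')=0$.

\begin{lemma}\label{defect}
If $K\subseteq I_e$ and $K'\subseteq I_{\bar e}$, then these sums converge and
$$E(K,K')=\LL_G(K,K')+D(K,K')+D(K',K).$$
Moreover $D(I_e,I_{\bar e})=\sum_{K'}D(I_e,K')$, where $K'$ runs over the children of $I_{\bar e}$, and this series converges absolutely.
\end{lemma}

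{\bf Proof:} Define $|\cdot|$ on $I_e$ and on $I_{\bar e}$ as in Lemma \ref{null}. By (\ref{size}) and Lemma \ref{product}, all arcs $J\subseteq I_e$ and $J'\subseteq I_{\bar e}$ satisfy
\begin{equation}\label{bound}
\LL_G(J,J')\le C\bigl(|J|\,\eta(|J'|)+|J'|\,\eta(|J|)\bigr).
\end{equation}
By Lemma \ref{null}, the size of any subarc is the sum of the sizes of its gaps. Since $\eta$ is subadditive, the sum of $\eta(|\cdot|)$ over any family of non-overlapping arcs is at most its sum over the gaps they contain. With (\ref{bound}), this gives all the convergence statements.

Enumerate the gaps in $K$, and let ${\cal C}_n$ be the chain obtained by subdividing $K$ at the ends of the first $n$. Define ${\cal C}_n'$ in the same way. The sums of $|\cdot|$ and of $\eta(|\cdot|)$ over the other parts of these subdivisions tend to $0$. So (\ref{bound}) gives
$$\LL_G({\cal C}_n,{\cal C}'_n)\to E(K,K'),\qquad \LL_G({\cal C}_n,K')-\LL_G(K,K')\to D(K,K').$$
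Passing to the limit in Lemma \ref{chains} gives the formula for $E$, and shows that $D(I_e,\cdot)$ is finitely additive. Finally, (\ref{bound}) shows that $D(I_e,K')\to0$ as $K'$ shrinks to a point. This deals with the parabolic fixed point.
\eproof

\section{Proof of Summation Identity}

Fix two disjoint gaps $J,J'$. We say that a polygon {\em counts} them if they lie in two disjoint sides of it. We claim that the number of $\hat P$ which count them exceeds the number of $Q_e$ which count them by exactly one.

The pieces meeting the geodesic of $J$ form a subtree, and so do those meeting the geodesic of $J'$. Suppose these subtrees are disjoint. Then the pieces and cuts which count $J,J'$ are the vertices and edges of the shortest path between the subtrees. For any other piece or cut, $J$ and $J'$ lie in equal or adjacent sides. Suppose instead that the subtrees meet. Their intersection is one piece, or two pieces sharing the cut that joins $J$ to $J'$. The pieces and cuts which count $J,J'$ are then the vertices and edges of this intersection. In both cases the claim follows.

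The group $\Gamma$ acts freely on unordered pairs of disjoint gaps. Summing over orbits of pairs, pieces and unoriented cuts, we obtain
$$\sum_\a\LL_G(\a)=\sum_P\ \sum_{\{K,K'\}\subset\hat P}E(K,K')-\sum_e\ \sum_{\{K,K'\}\subset Q_e}E(K,K').$$
Here $\{K,K'\}$ runs over pairs of disjoint sides, modulo the stabilizer of the polygon. The subtracted sum is finite by Lemma \ref{defect}.

Now expand each $E$ by Lemma \ref{defect}. In the first sum, a side $I_e$ of $\hat P$ contributes $\sum_{K'}D(I_e,K')=D(I_e,I_{\bar e})$, and each oriented cut occurs once. In the second sum, $Q_e$ contributes $D(I_e,I_{\bar e})+D(I_{\bar e},I_e)$. So the terms $D$ cancel, and we may replace $E$ by $\LL_G$ throughout.

A vertex of $\hat P$ between two gaps is a boundary cusp, and each boundary cusp arises once in this way. Any other vertex is an end of a side $I_e$. Its triple of consecutive vertices is the same in $\hat P$ as in $Q_e$, and each vertex of $Q_e$ arises once. Hence
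$$\sum_\a\LL_G(\a)+\sum_c\tau(c)=\sum_P\Phi(\hat P)-\sum_e\Phi(Q_e).$$
The polygon $\hat P$ is the union of $P$ and the parts of the adjacent quadrilaterals $Q_e$ that lie beyond the cuts. So $\sum{\rm Area}(\hat P)-\sum{\rm Area}(Q_e)={\rm Area}(S)$. By Lemma \ref{area}, the right side is $3\kappa|\chi(S)|=\frac{\pi^2}2c_G|\chi(S)|$. This proves the identity for the word $\ii$.

\medskip
{\bf The Main Theorem:} Replacing $\ii$ by $\ii^*$ exchanges $\tau_1$ and $\tau_2$, and replaces $\beta$ by $-\beta$. The average of the identities for $\ii$ and $\ii^*$ is therefore (\ref{main}).

\medskip
{\bf The case ${\rm PGL}_n$:} Take $\ii=(n-1,\dots,1)(n-1,\dots,2)\cdots(n-1)$. In the gallery from $F_1$ to $F_2$, the steps of type $i$ replace the subspace $F_1^{k_1+1}+F_2^{k_2}$ by $F_1^{k_1}+F_2^{k_2+1}$, where $k_1+k_2=i-1$. The pairings are determinants, so the numbers $b(s,t)$ are exactly the $b_k$ of (\ref{pgl}). It remains to show that $\tau=\kappa/2$.

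Rotating a quadruple replaces each of these $c_G$ cross ratios $b$ by $1-b$. By Euler's relation and Proposition \ref{polygon}, the four values of $\tau$ on a positive quadrilateral therefore sum to $2\kappa$.

Write $T^+$ for the cyclic shift of a triple $T$. Take a positive quadruple with $T=(F_1,F_2,F_3)$ arbitrary and $(F_3,F_4,F_1)$ equivalent to $T_0$. Move $F_4$ to $F_1$ by the torus that fixes $F_1$ and $F_3$. Modulo $G$, the four triples tend to $T$, $T^+$, $T_0$ and $T_0$. So $\tau(T)+\tau(T^+)=\kappa$. The shift has order three, and hence $\tau=\kappa/2$.
\eproof

\section{Lagrangian Boundary Maps}

The boundary maps of maximal representations into ${\rm Sp}_4(\R)$ take values in the space of Lagrangian planes \cite{BIW}. All maximal triples of Lagrangians are equivalent, so a cusp term would have to be constant. The next result thus rules out an identity of our form.

\begin{proposition}\label{nogo}
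Let $f(K,K')=f(K',K)$ be a smooth ${\rm Sp}_4(\R)$-invariant function of maximal quadruples of Lagrangian planes. If its sum over pairs of disjoint sides is constant on maximal quadrilaterals and on maximal pentagons, then $f$ is constant.
\end{proposition}

{\bf Proof:} By simultaneous diagonalization, a maximal quadruple is a direct sum of two quadruples in $\R{\bf P}^1$. Their cross ratios $x,y\in(0,1)$ are determined up to order, so $f=f(x,y)$ is symmetric. Take the direct sum of two pentagons, with cross ratios $x_k$ and $y_k$ as in (\ref{five}). Differentiating once in each pentagon gives
$$\sum_{k=1}^5f_{xy}(x_k,y_k)\,dx_k\otimes dy_k=0.$$
The function $g=\log x\log(1-y)-\log(1-x)\log y$ has zero sum over such pentagons, as one sees by expanding the logarithms of (\ref{five}). So $g_{xy}$ satisfies the same relation.

The directions of $dx_1,\dots,dx_4$ are distinct, and in a suitable order their cross ratio is $x_5$. So the first four tensors are independent when $x_5\ne y_5$, and the relation is then unique up to scale. Since $(x_1,x_2)$ ranges over all pairs with $x_1+x_2<1$, it follows that $f_{xy}$ is a constant multiple of $g_{xy}$. But $f$ is symmetric and $g$ is antisymmetric, so $f_{xy}=0$. Rogers' theorem now gives $f=a(\LL(x)+\LL(y))+a'$.

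Suppose $a\ne0$. Consider the maximal curve of tangent lines to the twisted cubic, and a quadruple on it with parameter cross ratio $t$. As a function of $t$, the sum $\LL(x)+\LL(y)$ tends to $0$ at $0$, and its quadrilateral sum is $\pi^2/3$. By Rogers' theorem it equals $2\LL(t)$. On the other hand, the determinant pairing of two points of the curve is the fourth power of the difference of their parameters. So $(1-x)(1-y)=(1-t)^4$, and $\LL(x)+\LL(y)\sim4\LL(t)$ as $t\to0$. This is a contradiction.
\eproof

\begin{thebibliography}{99}
\bibitem{B} M. Bridgeman, Orthospectra of geodesic laminations and dilogarithm identities on moduli space, {\em Geom. Topol.} 15 (2011), 707--733.
\bibitem{BK} M. Bridgeman and J. Kahn, Hyperbolic volume of manifolds with geodesic boundary and orthospectra, {\em Geom. Funct. Anal.} 20 (2010), 1210--1230.
\bibitem{BT} M. Bridgeman and S. P. Tan, Moments of the boundary hitting function for the geodesic flow on a hyperbolic manifold, {\em Geom. Topol.} 18 (2014), 491--520.
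\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, Surface group representations with maximal Toledo invariant, {\em Ann. of Math.} 172 (2010), 517--566.
\bibitem{Cal} D. Calegari, Bridgeman's orthospectrum identity, {\em Topology Proc.} 38 (2011), 173--179.
\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups, arXiv:2103.06588.
\bibitem{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, {\em Publ. Math. IH\'ES} 103 (2006), 1--211.
\bibitem{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, {\em J. Amer. Math. Soc.} 12 (1999), 335--380.
\bibitem{FS} E. Frenkel and A. Szenes, Thermodynamic Bethe ansatz and dilogarithm identities I, {\em Math. Res. Lett.} 2 (1995), 677--693.
\bibitem{Gon} A. Goncharov, Explicit construction of characteristic classes, {\em Adv. Soviet Math.} 16 (1993), 169--210.
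\bibitem{GK} A. Goncharov and O. Kislinskyi, Cluster construction of the second motivic Chern class, arXiv:2105.06426.
\bibitem{HS} Y. Huang and Z. Sun, McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential, arXiv:1901.02032.
\bibitem{Kir} A. N. Kirillov, Dilogarithm identities, {\em Progr. Theoret. Phys. Suppl.} 118 (1995), 61--142.
\bibitem{LM} F. Labourie and G. McShane, Cross ratios and identities for higher Teichm\"uller--Thurston theory, {\em Duke Math. J.} 149 (2009), 279--345.
\bibitem{Lus} G. Lusztig, Total positivity in reductive groups, in {\em Lie Theory and Geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.
\bibitem{Nak} T. Nakanishi, Dilogarithm identities for conformal field theories and cluster algebras: simply laced case, {\em Nagoya Math. J.} 202 (2011), 23--43.
\bibitem{VY1} N. Vlamis and A. Yarmola, Basmajian's identity in higher Teichm\"uller--Thurston theory, {\em J. Topol.} 10 (2017), 744--764.
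\bibitem{VY2} N. Vlamis and A. Yarmola, The Bridgeman--Kahn identity for hyperbolic manifolds with cusped boundary, arXiv:1608.00600.
\end{thebibliography}

\end{document}
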